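# A short proof of the shellability theorem for the consecutive pattern poset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizalde and McNamara proved that an interval of the consecutive pattern poset is shellable if and only if it has no disconnected subinterval of rank at least 3. We give a short proof from the definition of shellability, by deleting one element at a time. The only property of the pattern order that we use is that it is graded and each element covers at most two others. The same induction gives vertex decomposability and dual EL-shellability. We also shorten the proof that all intervals are rank-unimodal and strongly Sperner.

## 1. Introduction

For permutations $\sigma$ and $\tau$, write $\sigma\le\tau$ if some block of adjacent entries of $\tau$ is in the same relative order as $\sigma$. Such a block is an *occurrence* of $\sigma$. This relation defines the *consecutive pattern poset*.

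A *graded* poset will be a finite poset with least element $\hat0$ and greatest element $\hat1$ in which all maximal chains have the same length, called its *rank*. An interval $[x,z]$ is *disconnected* if the comparability graph of the open interval $(x,z)$ is disconnected. A *shelling* of a graded poset is a linear ordering of its maximal chains with the following property.

> **(S)** If $C$ precedes $D$, then some $E$ preceding $D$ satisfies $C\cap D\subseteq E$ and $|D\setminus E|=1$.

This is the usual notion of a shelling of the order complex of $(\hat0,\hat1)$. A poset that has a shelling is *shellable*.

**Theorem 1** (Elizalde and McNamara [EM, Theorem 4.3]). *An interval of the consecutive pattern poset is shellable if and only if it has no disconnected subinterval of rank at least 3.*

### Previous work

The Möbius function of these intervals was determined in [BFS, SW], and their homotopy type in [SW]. Smith [Sm] later developed a general fibration method for pattern posets.

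The simplest earlier proof of Theorem 1 that I know is the original one. It builds a chain-dependent labelling in two passes, with labels $0$ and $1-k\varepsilon$. It shows that this is a dual CL-labelling by a case analysis on the offsets between occurrences of a pattern, using a classification of the disconnected intervals and a lemma on monotone permutations. It then applies the theorem of Björner and Wachs that CL-shellable posets are shellable (see [BW]).

Two general results have a similar flavour. Billera and Myers [BM] proved that $(2+2)$-free graded posets are shellable. Collins [Co], answering a conjecture of Björner, proved that rank-connected dismantlable lattices are lexicographically shellable. Neither result covers Theorem 1, since the shellable interval $[21,214356]$ is neither $(2+2)$-free nor a lattice.

### What is new

We prove the following more general statement.

**Theorem 2.** *Let $P$ be a graded poset in which every element covers at most two elements. Then $P$ is shellable if and only if it has no disconnected interval of rank at least 3.*

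Theorem 1 is a special case. Indeed, if $\pi<\rho$, then an occurrence of $\pi$ in $\rho$ misses the first or the last entry of $\rho$. So $\rho$ can cover only the two patterns obtained by deleting its first or its last entry, and every interval is graded by length. For the same reason, Theorem 2 applies to the factor order on words over any alphabet.

Section 2 contains the whole proof. It uses no labelling, no analysis of occurrences, no classification of disconnected intervals and no cited theorem.

The method of deleting one vertex and recursing is classical [PB; Wa, Lemma 6]. Deleting an element that can always be replaced by another appears in [Co] for lattices and in [Wo] for flag complexes. The new step is Lemma 3, which finds such an element by one extremal choice.

The remaining sections are supplements. Section 3 strengthens the dual CL-shellability obtained in [EM] to dual EL-shellability, proves vertex decomposability, and shows that "two" is best possible in Theorem 2. Section 4 treats the other structure theorems of [EM].

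## 2. The proof

Call a graded poset *good* if every element covers at most two elements and no interval of rank at least 3 is disconnected. Every interval of a good poset is good.

**Lemma 3.** *Let $P$ be good and not a chain. Let $b$ be minimal among the elements for which $[b,\hat1]$ is a chain. Then $b\ne\hat0,\hat1$, the unique element $y$ covering $b$ covers a second element $a$, and every $x<b$ satisfies $x<a$.*

*Proof.* We have $b\ne\hat0$ because $P$ is not a chain, and $b\neq\hat1$ because $[c,\hat1]$ is a chain for every coatom $c$.

Let $x$ be any element covered by $b$. By minimality, $[x,\hat1]$ is not a chain. Let $z$ be the lowest element of the chain $[b,\hat1]$ for which $[x,z]$ is not a chain. Then $z>b$, and $[b,z)$ is a nonempty proper subset of $(x,z)$.

Suppose that $v\in(x,z)$ is comparable to some $u\in[b,z)$. If $v\ge u$, then $v\ge b$. If $v\le u$, then $v$ and $b$ both lie in the chain $[x,u]$, and again $v\geq b$ because $b$ covers $x$. So $[b,z)$ is a component of $(x,z)$, and $[x,z]$ is disconnected.

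Since $P$ is good, $[x,z]$ has rank 2. Thus $z=y$, and $(x,y)$ contains an element $a\ne b$. As $y$ covers at most two elements, $a$ does not depend on $x$. ∎

**Proof of Theorem 2.** *Sufficiency.* We show by induction on $|P|$ that every good poset $P$ is shellable. This is clear for a chain. Otherwise take $a,b,y$ from Lemma 3 and put $Q=P\setminus\{b\}$. Let $f:P\to Q$ send $b$ to $a$ and fix every other element. The map $f$ preserves rank. It also preserves order, because $x<b$ implies $x<a$, and $u>b$ implies $u\ge y>a$.

First we check that $Q$ is good. Every chain of $Q$ lies in a maximal chain $D$ of $P$, and hence in the maximal chain $f(D)$. So the maximal chains of $Q$ are exactly those of $P$ that avoid $b$. In particular, $Q$ is graded with the same ranks, and its cover relations are cover relations of $P$. For $x<z$ in $Q$, the order-preserving map $f$ sends the open interval $(x,z)$ of $P$ onto that of $Q$. The latter is therefore connected whenever the former is.

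By induction, $Q$ and $[\hat0,b]$ have shellings. List first the maximal chains of $P$ that avoid $b$, in the order of a shelling of $Q$. The remaining ones are the maximal chains of $[\hat0,b]$, each extended by the single chain $[b,\hat1]$. List these next, in the order of a shelling of $[\hat0,b]$.

Condition (S) holds within each of the two lists. If $C$ is in the first list and $D$ is in the second, take $E=f(D)$.

*Necessity.* This direction is standard and holds for all graded posets (see [Bj]). Here is a direct argument. Suppose that $P$ has a shelling and that $[x,z]$ is disconnected of rank at least 3. Fix maximal chains of $[\hat0,x]$ and $[z,\hat1]$, and consider the maximal chains of $P$ that contain both. Each meets $(x,z)$ in at least two elements, all in one component, and every component is met.

Let $C$ be the first of these chains, and let $D$ be the first that meets a different component from $C$. The chain $E$ given by (S) contains the two fixed chains, precedes $D$, and shares an element of $(x,z)$ with $D$. This contradicts the choice of $D$. ∎

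This completes the proof of Theorem 1.

**Example.** In $[21,214356]$, the successive replacements $b\mapsto a$ can be taken to be
$$2143\mapsto1324,\qquad 2134\mapsto1324,\qquad 13245\mapsto21435,\qquad 213\mapsto132.$$
They leave the chain $21<132<1324<21435<214356$.

## 3. Stronger conclusions from the same induction

A pure simplicial complex is *vertex decomposable* [PB] if it is a simplex (possibly empty), or if it has a vertex whose link and deletion are vertex decomposable, the deletion being pure of the same dimension as the complex. It is immediate by induction that joining with a simplex preserves this property.

A *dual EL-labelling* assigns an integer to each cover relation, subject to the following condition, in which chains are read from top to bottom. In every interval, exactly one maximal chain has weakly increasing labels, and its label sequence lexicographically precedes those of all the others [Bj]. This is the special case of a dual CL-labelling in which labels do not depend on the chain.

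**Corollary 4.** *Every good poset has a vertex decomposable order complex and a dual EL-labelling. In particular, this holds for every shellable interval of the consecutive pattern poset.*

*Proof.* Both claims are clear for chains. Otherwise, use the induction and notation of Section 2.

The deletion of $b$ from the order complex of $P$ is the order complex of $Q$, which is pure of the same dimension. The link of $b$ is the order complex of $(\hat0,b)$ joined with the simplex $(b,\hat1)$. This proves vertex decomposability.

Next, take a dual EL-labelling of $Q$, and an integer $M$ such that all labels lie strictly between $-M$ and $M$. Label the edge $y\to b$ by $M$. If $b$ covers only one element $x$, label $b\to x$ by $-M$. Otherwise $b$ covers the same two elements as $a$, and we give each edge $b\to x$ the label of $a\to x$. Only intervals containing $b$ need to be checked.

- An interval $[b,v]$ with $v>b$ is the increasing chain $[y,v]$ followed by an edge with the largest label.
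- An interval $[u,b]$ with $u<b$ is either a labelled copy of $[u,a]$, or is $[u,x]$ preceded by an edge with the smallest label.
- Suppose $u<b<v$. A maximal chain $D$ of $[u,v]$ through $b$ has a descent at $b$, and is lexicographically later than $f(D)$. So the increasing chain of this interval in $Q$ is still the only increasing chain, and is still first. ∎

**Remark.** Theorem 2 fails if "two" is replaced by "three". With indices modulo 3, form a graded poset of rank 4 whose elements other than $\hat0$ and $\hat1$ are:

- atoms $v_i$;
- elements $e_i$ covering $v_i$, and elements $g_i$ covering $v_i$ and $v_{i+1}$;
- coatoms $c_i$ covering $e_i$, $g_i$ and $e_{i+1}$.

Every element covers at most three others. The open intervals $(\hat0,c_i)$ and $(v_i,\hat1)$ are paths on five vertices, and $(\hat0,\hat1)$ is connected. The order complex consists of three discs glued cyclically along the disjoint edges $\{v_i,e_i\}$, so it is homotopy equivalent to a circle. A pure shellable 2-dimensional complex is simply connected, so this poset is not shellable.

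## 4. The other structure theorems

This section is independent of Sections 2 and 3. Fix permutations $\sigma\le\tau$, and let $n=|\tau|$ be the length of $\tau$.

### Disconnected intervals

The next result makes the condition in Theorem 1 explicit. We include it for completeness, with a condensed form of the original argument. Say that $\sigma$ *straddles* $\tau$ if it occurs in $\tau$ exactly twice, once as a prefix and once as a suffix.

**Proposition 5** ([EM, Theorem 3.2]). *If $n-|\sigma|\ge3$, then $[\sigma,\tau]$ is disconnected if and only if $\sigma$ straddles $\tau$.*

*Proof.* Let $L$ and $R$ be the patterns of the first and the last $n-1$ entries of $\tau$. Then $(\sigma,\tau)$ is the union of its two order ideals $(\sigma,L]$ and $(\sigma,R]$, each of which is empty or has a greatest element. So it is disconnected exactly when these ideals are nonempty and disjoint.

If they are, then $\sigma$ occurs in both $L$ and $R$. It does not occur in the middle $n-2$ entries, whose pattern would then lie in both ideals. Hence $\sigma$ straddles $\tau$.

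Conversely, if $\sigma$ straddles $\tau$, both ideals are nonempty. In a common element $\pi$, every occurrence of $\sigma$ would be both a prefix and a suffix of $\pi$. This is impossible because $|\pi|>|\sigma|$. ∎

### Rank-unimodality and the strong Sperner property

A graded poset is *rank-unimodal* if the sizes of its rank levels weakly increase and then weakly decrease. It is *strongly Sperner* if, for every $k$ up to the number of levels, no union of $k$ antichains is larger than the union of the $k$ largest levels.

Both properties are proved for $[\sigma,\tau]$ in [EM, Corollary 5.2 and Theorem 5.6]. That proof uses a quotient model of the interval, an injection between levels, and a criterion of Griggs [G1]. We keep the injection, which is [EM, Lemma 5.1] and is reproved as Step 1 below. We use it to build a nested chain decomposition (a standard notion, see [G2]). This gives a stronger conclusion and removes the need for the quotient model and for Griggs's criterion.

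**Theorem 6.** *The interval $[\sigma,\tau]$ can be partitioned into saturated chains whose sets of ranks are totally ordered by inclusion. Consequently it is rank-unimodal and strongly Sperner.*

*Proof.* Let $A_\ell$ be the set of elements of length $\ell$ in $[\sigma,\tau]$. Since $\tau$ has $n-\ell+1$ blocks of length $\ell$, we have $|A_\ell|\le n-\ell+1$.

*Step 1. Any set of at most $n-\ell$ elements of $A_\ell$ can be matched to distinct elements of $A_{\ell+1}$ covering them.*

Mark the leftmost occurrence in $\tau$ of each chosen element. Some block of length $\ell$ is unmarked; say it starts at position $p$. Extend each marked block by one entry, to the right if it starts before $p$ and to the left if it starts after $p$.

Two blocks extended in the same direction still have different patterns. If blocks starting at $i<p<j$ acquired the same pattern, then deleting first entries would show that the pattern marked at $j$ also occurs at $i+1<j$. This contradicts the choice of leftmost occurrences.

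*Step 2. The chains.*

Let $m\ge|\sigma|$ be least with $|A_m|=n-m+1$. It exists because $m=n$ qualifies. Build chains upward from $\sigma$, applying Step 1 at each level $\ell<n$ as follows.

- If $\ell<m$, extend all the chains, and start a new chain at each unused element of $A_{\ell+1}$.
- If $\ell\geq m$, then inductively $n-\ell+1$ chains reach $A_\ell$. End a shortest one of them and extend the other $n-\ell$. These exhaust $A_{\ell+1}$, since $|A_{\ell+1}|\le n-\ell$.

No two chains end at the same level, and a chain that ends earlier than another starts no earlier. So their sets of ranks are nested intervals.

*Step 3. The standard consequences.*

The size of a level is the number of these nested intervals that contain its rank. This gives unimodality.

Given $k$, choose a set of $k$ ranks that contains or is contained in each of the nested intervals. The union of those $k$ levels meets every chain $C$ of the partition in exactly $\min(k,|C|)$ elements. No union of $k$ antichains meets $C$ in more. Summing over $C$ gives the strong Sperner property. ∎
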